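# Set-theoretic and positive bases of Hopf algebras in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colazzo and Janssens proved that the Hopf algebras attached to finite bijective set-theoretic solutions of the pentagon equation have positive bases. They conjectured that every Hopf algebra in characteristic 0 with a set-theoretic basis has a positive basis. We prove this by classifying all set-theoretic bases of all Hopf algebras and multiplier Hopf algebras over any field. We determine exactly which solutions, finite or infinite, arise from such algebras, and we classify all bijective commutative and cocommutative solutions. We also extend the Lu–Yan–Zhu classification of positive bases to infinite dimension, where a cohomological parameter appears.

## 1. Definitions

Throughout, $k$ is any field. We write $[\mathcal C]=1$ if the condition $\mathcal C$ holds and $[\mathcal C]=0$ otherwise.

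### Solutions

A *solution* is a nonempty set $S$ with a **bijection** $s$ of $S\times S$ satisfying the reversed pentagon equation $s_{12}s_{13}s_{23}=s_{23}s_{12}$. As in [CJ], write
$$s(u,v)=(\psi_v(u),\,v\circ u),\qquad s^{-1}(x,y)=(xy,\,\theta_x(y)).$$
Both $(S,\cdot)$ and $(S,\circ)$ are semigroups. The solution is *cocommutative* if $s_{12}s_{13}=s_{13}s_{12}$, and *commutative* if $s_{13}s_{23}=s_{23}s_{13}$. The identity solution on a set $X$ is denoted $1_X$.

A semigroup is a *left group* if for all $u,y$ there is exactly one $x$ with $xy=u$. Each of the following is equivalent to this [CP, §1.11]:

- it contains an idempotent, and $Sy=S$ for all $y$;
- it is isomorphic to $E\times G$, with $G$ a group and $(e,g)(e',g')=(e,gg')$.

In a left group, idempotents are right identities, and $x\in xyS$ for all $x,y$.

### Bases

Let $H$ be a Hopf algebra with antipode $\kappa$, not assumed bijective. A *Hopf module* is a left module and right comodule $M$ with $(hm)_0\otimes(hm)_1=h_1m_0\otimes h_2m_1$. An example is $M=H$. The operator
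$$\Phi_M(m\otimes n)=m_0\otimes m_1n,\qquad \Phi_M^{-1}(m\otimes n)=m_0\otimes\kappa(m_1)n,$$
satisfies the reversed pentagon equation [Da]. So does the bijection $\Phi_H(h\otimes h')=\Delta(h)(1\otimes h')$ of a multiplier Hopf algebra in the sense of [VD].

Let $P\le k^\times$ be a subgroup. A basis $(e_x)_{x\in S}$ is *$P$-monomial* if every $\Phi(e_u\otimes e_v)$ has the form $\omega(u,v)\,e_x\otimes e_y$ with $\omega(u,v)\in P$. Then $(u,v)\mapsto(x,y)$ is a solution, the *underlying solution*. We say *set-theoretic* if $P=1$ and *monomial* if $P=k^\times$. A solution is *reachable* if it underlies a set-theoretic basis of a Hopf module over a Hopf algebra.

Given an ordered subfield $k_0\subseteq k$, such as $\mathbb R\subset\mathbb C$, a basis of $H$ is *positive* if the structure constants of the product, unit, coproduct, counit and antipode are nonnegative elements of $k_0$.

### Bicrossed products

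An *exact factorization* is a group $\Gamma=AB$, where $A,B$ are subgroups with $A\cap B=1$. Write $g=g_Ag_B$ with $g_A\in A$ and $g_B\in B$. For $a\in A$ and $b\in B$, write $ab=(a\triangleright b)(a\triangleleft b)$ with $a\triangleright b\in B$ and $a\triangleleft b\in A$. The group $A$ acts on $B^2$ by $a\triangleright(b,c)=(a\triangleright b,(a\triangleleft b)\triangleright c)$. Put
$$s_{A,B}(g,h)=\big(gh_A^{-1},\ (gh_A^{-1})_B\,h\big).$$
This is a bijection of $\Gamma\times\Gamma$, with inverse $(x,y)\mapsto\big(x\,(x_B^{-1}y)_A,\ x_B^{-1}y\big)$.

We recall a standard construction [Ta, Ma]. Let $A$ be finite. A *$P$-valued cocycle pair* consists of maps $\sigma:A\times B^2\to P$ and $\tau:A^2\times B\to P$, equal to $1$ whenever an argument is $1$, such that
$$\sigma(a;b,c)\,\sigma(a;bc,d)=\sigma(a\triangleleft b;c,d)\,\sigma(a;b,cd),\tag{1}$$
$$\tau(aa',a'';b)\,\tau(a,a';a''\triangleright b)=\tau(a,a'a'';b)\,\tau(a',a'';b),\tag{2}$$
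$$\frac{\sigma(aa';b,c)}{\sigma(a;a'\triangleright(b,c))\,\sigma(a';b,c)}=\frac{\tau(a,a';b)\,\tau(a\triangleleft(a'\triangleright b),a'\triangleleft b;c)}{\tau(a,a';bc)}.\tag{3}$$
The bialgebra $H(A,B;\sigma,\tau)$ has the *standard basis* $e_{ab}=e(a,b)$, indexed by $\Gamma$, with
$$e(a,b)\,e(a',c)=[a\triangleleft b=a']\,\sigma(a;b,c)\,e(a,bc),\qquad 1=\sum_{a\in A}e(a,1),\tag{4}$$
$$\Delta e(a,b)=\sum_{a'a''=a}\tau(a',a'';b)\,e(a',a''\triangleright b)\otimes e(a'',b),\qquad \varepsilon(e(a,b))=[a=1].\tag{5}$$
Conditions (1), (2) and (3) express exactly associativity, coassociativity and multiplicativity of $\Delta$.

For $g=ab$, only the term with $a''\triangleleft b=h_A$ survives in $\Delta(e_g)(1\otimes e_h)$. In that term $a'(a''\triangleright b)=gh_A^{-1}$ and $a''bh_B=(a''\triangleright b)h$. So the standard basis is $P$-monomial, with underlying solution $s_{A,B}$. In particular $\Phi$ is bijective, so the bialgebra is a Hopf algebra, and
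$$\kappa(e_g)=(\varepsilon\otimes\mathrm{id})\Phi^{-1}(e_g\otimes1)\in Pe_{g^{-1}}.$$

For $\sigma=\tau=1$ we obtain the bicrossed product $H(A,B)=k^A\bowtie k[B]$, whose product is
$$e_ge_h=[gh_A^{-1}\in B]\,e_{gh_B}.\tag{6}$$
For infinite $A$, the same formulas without the unit define a multiplier Hopf algebra $H(A,B)$ [DVW].

## 2. Known results and new results

The best previous results known to me are the following.

- Lu, Yan and Zhu [LYZ] proved that a finite-dimensional complex Hopf algebra with a positive basis is some $H(A,B)$.
- Colazzo, Okniński and Van Antwerpen [COV] classified finite solutions by matched pairs of groups. Baaj, Skandalis and Vaes [BS; BSV, Proposition 5.1] obtained matched pairs from measurable solutions, assuming that both $(x,y)\mapsto(xy,y)$ and $(x,y)\mapsto(x,\theta_x(y))$ are measure class isomorphisms. Involutive solutions are classified in [CJK], and commutative ones with bijective $\theta_x$ are studied in [Ca].
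- Colazzo and Janssens [CJ, Theorem 5.4] proved that the coefficient Hopf algebras of a finite solution have a basis that is both positive and set-theoretic. In infinite dimension they treated group algebras, domains and reachable cocommutative solutions. Their Conjecture 5.6 states that, in characteristic 0, every Hopf algebra with a set-theoretic basis has a positive basis.

**Theorem 1.** *For a Hopf algebra $H$ of any dimension over any field, the following are equivalent.*

- (a) *Some nonzero Hopf module over $H$ has a set-theoretic basis.*
- (b) *$H$ has a set-theoretic basis.*
- (c) *$H\cong H(A,B)$ for an exact factorization with $A$ finite.*

*Every set-theoretic basis of $H$ is, up to one common scalar, the standard basis under such an isomorphism. For multiplier Hopf algebras, the equivalence of (b) and (c) and the description of the bases hold with $A$ arbitrary.*

This proves the conjecture in a stronger form: after multiplication by one scalar, the given basis itself has all structure constants in $\{0,1\}$. A finite solution comes from a Hopf module over its right coefficient Hopf algebra [Da, Mi], so (a)⇒(c) extends [CJ, Theorem 5.4] to all reachable solutions. The next theorem identifies those solutions.

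**Theorem 2.** *For a solution $(S,s)$ of any cardinality, the following are equivalent.*

- (a) *$s\cong s_{A,B}\times1_X$ for an exact factorization $\Gamma=AB$ and a set $X$.*
- (b) *$(S,\cdot)$ is a left group.*
- (c) *The linearization of $s$ is isomorphic to the operator induced by $\Phi_H$ on $(H\otimes V)^{\otimes2}$, for a multiplier Hopf algebra $H$ and a vector space $V$.*

*In this case $s$ determines $(\Gamma,A,B)$ up to isomorphism, and it determines $|X|$. Moreover, an arbitrary solution is*

- *reachable if and only if (a) holds with $A$ finite;*
- *cocommutative if and only if (a) holds with $A$ abelian and normal;*
- *commutative if and only if (a) holds with $B$ abelian and normal.*

**Theorem 3.** *Let $H$ be a Hopf algebra of any dimension.*

- (i) *A basis of $H$ is $P$-monomial if and only if, up to one common scalar and rescaling of individual vectors by elements of $P$, it is the standard basis of some $H(A,B;\sigma,\tau)$ with $A$ finite and $(\sigma,\tau)$ valued in $P$.*
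- (ii) *Let $P$ be the group of positive elements of $k_0$. A basis is positive if and only if it is such a standard basis up to rescaling by elements of $P$.*
- (iii) *Suppose this $P$ is divisible, as it is for $k_0=\mathbb R$. Then one may take $\tau=1$ and*
$$\sigma(a;b,c)=\sigma_\nu(a;b,c):=\frac{\nu(b,c)}{\nu(a\triangleright(b,c))},$$
*where $\nu:B^2\to P$ is a normalized group 2-cocycle. Every such $\nu$ occurs. For a fixed factorization, the cocycle pairs modulo rescaling by $P$ form the group*
$$\operatorname{coker}\big(\mathrm{res}:H^2(\Gamma,P)\to H^2(B,P)\big),$$
*where the action on $P$ is trivial.*

For finite $B$ the cokernel vanishes, and we recover [LYZ]. Section 6 shows that the cocycles cannot be omitted in infinite dimension or over $\mathbb Q$, and that some solutions fail the conditions of Theorem 2.

## 3. Solutions on left groups

The next proposition removes finiteness from the classification in [COV]. Compared with [BSV], it does not assume that the $\theta_x$ are bijective. The use of the two dual semigroups and their idempotents follows [COV].

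**Proposition 4.** *If $(S,\cdot)$ or $(S,\circ)$ is a left group, then $s\cong s_{A,B}\times 1_X$, where $|A|=|xS|$ for every $x\in S$.*

*Proof.* Call $(x,y,u,v)$ a *square* if $s(u,v)=(x,y)$. In a square,
$$u=xy,\qquad v=\theta_x(y),\qquad x=\psi_v(u),\qquad y=v\circ u.$$
Either of the pairs $(x,y)$ and $(u,v)$ can be chosen freely. Expanding the pentagon equations for $s^{-1}$ and $s$ gives, for every square and every $z\in S$,
$$\theta_x(yz)=v\,\theta_u(z),\qquad \psi_v(u\circ z)=x\circ\psi_y(z),\tag{7}$$
$$\theta_y=\theta_v\theta_u,\qquad \psi_u=\psi_x\psi_y.\tag{8}$$
The *dual* solution is $s^{-1}$ conjugated by the flip. Passing to it exchanges $(\cdot,\theta)$ with $(\circ,\psi)$.

Each of the two semigroups is a left group exactly when every pair $(y,u)$ belongs to a unique square. So both are left groups. Let $E$ and $F$ be the sets of idempotents of $(S,\cdot)$ and $(S,\circ)$.

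*Step 1: every $\theta_x$ commutes with every $\psi_w$.* Given $t\in S$, put $(y,z)=s(t,w)$ and complete $(x,y)$ to a square $(x,y,u,v)$. By (7) and (8), $\theta_x(t)=v\,\theta_u(z)$ and $w=\theta_v(\theta_u(z))$. Thus $(v,\theta_u(z),\theta_x(t),w)$ is a square, and
$$\psi_w\theta_x(t)=v=\theta_x(y)=\theta_x\psi_w(t).$$

*Step 2: $\theta_x=\mathrm{id}$ if and only if $x\in F$.* For $e\in E$ we have $xe=x$, so (7) gives
$$\theta_x(ez)=\theta_x(e)\,\theta_x(z).\tag{9}$$
Taking $z=e$ shows $\theta_x(E)\subseteq E$. Dually, $\psi_v(F)\subseteq F$. Since $x=\psi_v(xy)$ in a square, $xy\in F$ implies $x\in F$. Since $x=(xy)y'$ for some $y'$, the converse holds too.

If $x\in F$, then $xy$ is therefore a right identity for $\circ$, and $y=\theta_x(y)\circ(xy)=\theta_x(y)$. Conversely, if $\theta_x=\mathrm{id}$, then $y=y\circ(xy)$. In a left group this forces $xy\in F$, so $x\in F$.

By (8), $x\mapsto\theta_x$ is a homomorphism on $(S,\circ)$. By what we just proved, it identifies the group factor of this left group with a group of permutations $B=\{\theta_x\}$. Dually, $x\mapsto\psi_x$ identifies the group factor of $(S,\cdot)$ with a group of permutations $A=\{\psi_x\}$. In particular $|A|=|xS|$, and $\psi_z=\psi_{z'}$ if and only if $z'\in Ez$.

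*Step 3: the group $\Gamma$.* By (9) and $\theta_x(E)\subseteq E$, the rule $\beta*\psi_z=\psi_{\beta(z)}$ is a well-defined action of $B$ on the set $A$, and it fixes $1$. Dually, $\alpha*\theta_z=\theta_{\alpha(z)}$ is an action of $A$ on the set $B$ fixing $1$. Let $\alpha\in A$ and $\beta\in B$ act on the set $A\times B$ by
$$\alpha(p,q)=(\alpha p,\ \alpha*q),\qquad \beta(p,q)=(\beta*p,\ \beta q).$$
Evaluation at $(1,1)$ shows that this embeds $A$ and $B$ in $\operatorname{Sym}(A\times B)$ with trivial intersection. Let $a_x$ and $b_x$ be the images of $\psi_x$ and $\theta_x$. For every square,
$$a_u=a_xa_y,\qquad b_y=b_vb_u,\qquad b_xa_y=a_vb_u.\tag{10}$$
The first two identities are (8). The two sides of the third send $(\psi_z,\theta_w)$ to
$$(\psi_{\theta_x(yz)},\ \theta_{x\circ\psi_y(w)})\qquad\text{and}\qquad(\psi_{v\theta_u(z)},\ \theta_{\psi_v(u\circ w)}),$$
and these agree by (7). Since $x,y$ are arbitrary, $BA\subseteq AB$ in $\operatorname{Sym}(A\times B)$. Hence $\Gamma=AB$ is a group with an exact factorization.

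*Step 4: coordinates.* Define $\pi:S\to\Gamma$ by $\pi(z)=a_zb_z^{-1}$. By (10), in every square
$$\pi(x)=\pi(u)\,a_v^{-1},\qquad \pi(v)=b_x\,\pi(y).$$
By Step 1, the direct product $A\times B$ acts on $S$. It acts simply transitively on $\Gamma$ by $g\mapsto\beta g\alpha^{-1}$. The last display says that $\pi$ is equivariant. Therefore, with $X=\pi^{-1}(1)$, the map
$$\Gamma\times X\to S,\qquad(\beta\alpha^{-1},\xi)\mapsto\alpha(\beta(\xi)),$$
is an equivariant bijection, where the action on the factor $X$ is trivial.

In these coordinates let $u=(g,\xi)$ and $v=(h,\zeta)$. Then $a_v=h_A$, so $x=\psi_v(u)=(gh_A^{-1},\xi)$. Also $b_x^{-1}=(gh_A^{-1})_B$, so $y=\theta_x^{-1}(v)=((gh_A^{-1})_Bh,\zeta)$. ∎

## 4. Proofs of Theorems 1 and 2

The key point is that an antipode forces the left group condition.

**Lemma 5.** *The underlying solution of a monomial basis of a nonzero Hopf module $M$ is isomorphic to $s_{A,B}\times1_X$ with $A$ finite.*

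*Proof.* The tensor $\Phi^{-1}(e_x\otimes e_y)$ is a nonzero multiple of $e_{xy}\otimes e_{\theta_x(y)}$. For fixed $x$, the coaction sends $e_x$ into $W\otimes H$ for a finite-dimensional subspace $W$. So every $e_{xy}$ lies in $W$. Thus the subsemigroup $xS$ is finite, and it contains an idempotent.

Suppose $u\notin Sy$, and let $f$ be the coordinate functional of $e_u$. Then $f(m_0)\kappa(m_1)e_y=0$ for all $m\in M$. Apply this to the first leg of $m_0\otimes m_1$, and act by $\kappa^2$ of the second leg. We get
$$0=f(m_0)\,\kappa^2(m_2)\kappa(m_1)e_y=f(m_0)\,\kappa\big(m_1\kappa(m_2)\big)e_y=f(m)e_y.$$
This is false for $m=e_u$. Hence $Sy=S$ for all $y$, so $(S,\cdot)$ is a left group. Apply Proposition 4. ∎

For a multiplier Hopf algebra we use the following standard facts [VD, §§3–4]. The product is nondegenerate. The counit satisfies
$$(\varepsilon\otimes\mathrm{id})\Phi(h\otimes h')=hh',\qquad(\mathrm{id}\otimes\varepsilon)\Phi=\mathrm{id}\otimes\varepsilon.\tag{11}$$
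The antipode takes values in the multiplier algebra, and $\kappa(h)h'=(\varepsilon\otimes\mathrm{id})\Phi^{-1}(h\otimes h')$. Finally, $H\kappa(H)$ spans $H$, by the antipode identity $h'h_1\kappa(h_2)=\varepsilon(h)h'$.

**Lemma 6.** *In Theorem 2, (c) implies (b).*

*Proof.* Regard $(e_x)_{x\in S}$ as a basis of $H\otimes V$. Choose $0\ne\varphi\in V^*$ and put $\eta=\varepsilon\otimes\varphi$. By (11), $\eta(e_v)e_u=\eta(e_y)e_x$ in every square. So if $\eta(e_y)\neq0$, then $xy=x$ for all $x$.

Now let $y$ be arbitrary. Nondegeneracy gives $He_y\ne0$, and hence $\kappa(H)e_y\ne0$. Therefore
$$(\eta\otimes\mathrm{id})\Phi^{-1}\big((h\otimes w)\otimes e_y\big)=\varphi(w)\kappa(h)e_y$$
is nonzero for some $h,w$. Expanding $h\otimes w$ in the basis, we find $z$ with $\eta(e_{zy})\ne0$. Then $zy$ is a right identity. So it is an idempotent, and $S=Szy\subseteq Sy$. ∎

**Proof of Theorem 2.** Proposition 4 gives (b)⇒(a), and Lemma 6 gives (c)⇒(b). For (a)⇒(c), take $H=H(A,B)$ and $V=kX$. If $A$ is finite, then $H(A,B)\otimes kX$ is a Hopf module over a Hopf algebra, so $s$ is reachable. The converse is Lemma 5.

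For uniqueness, consider $s_{A,B}\times1_X$. On the $\Gamma$-coordinate, $\psi_{(g,\xi)}$ is right multiplication by $g_A^{-1}$, and $\theta_{(g,\xi)}$ is left multiplication by $g_B^{-1}$. So Step 2 recovers the groups $A$ and $B$, and $X$ is the set of their joint orbits. In a square of $s_{A,B}$ we have $v=x_B^{-1}y$ and $u=xv_A=x_Ayv_B^{-1}$, whence $x_B^{-1}y_A=v_Au_B^{-1}$. This is the last relation in (10), so Step 3 recovers the multiplication of $\Gamma$.

Next, expanding $s_{12}s_{13}=s_{13}s_{12}$ shows that cocommutativity means
$$\psi_v\psi_w=\psi_w\psi_v,\qquad v\circ\psi_w(u)=v\circ u\qquad(u,v,w\in S).\tag{12}$$
If it holds, then $s_{12}^{-1}$ and $s_{13}^{-1}$ also commute, which gives $\theta_{xy}=\theta_x$. Hence in every square
$$\theta_u(v\circ u)=\theta_x(y)=v,\qquad \theta_x(y)\circ x=v\circ\psi_v(u)=y.$$
Thus, for each $z$, the map $v\mapsto v\circ z$ is bijective with inverse $\theta_z$. So $(S,\circ)$ is a left group, and Proposition 4 applies.

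For $s_{A,B}\times 1_X$, the first condition in (12) says that $A$ is abelian. The second says that $(ga)_B=g_B$ for all $g\in\Gamma$ and $a\in A$, that is, $A$ is normal.

Finally, duality exchanges commutative and cocommutative solutions, and $g\mapsto g^{-1}$ identifies the dual of $s_{A,B}$ with $s_{B,A}$. This gives the commutative case. ∎

To pass from a module back to $H$, we need a version of the reconstruction in [Da, Mi] that is valid in any dimension.

**Lemma 7.** *If $M$ is a nonzero Hopf module over a Hopf algebra $H$, then $(M,\Phi_M)$ determines $H$ up to isomorphism.*

*Proof.* Let $\rho:H\to\operatorname{End}(M)$ be the action. Suppose $\rho(h)=0$. Then $h_1m_0\otimes h_2m_1=0$ for all $m$, so
$$h_1m\otimes h_2=h_1m_0\otimes h_2m_1\kappa(m_2)=0.$$
Thus $\rho(h_1)\otimes h_2=0$, and $\mathrm{id}_M\otimes h=\rho(h_1)\rho(\kappa(h_2))\otimes h_3=0$. So $\rho$ is injective.

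Let $C$ be the span of the elements $f(m_0)m_1$, for $f\in M^*$ and $m\in M$. It is a nonzero subcoalgebra of $H$. It is also a left ideal, because
$$m_0\otimes hm_1=\kappa(h_1)(h_2m)_0\otimes(h_2m)_1.$$
Choose $c\in C$ with $\varepsilon(c)=1$. Then $1=\kappa(c_1)c_2\in C$, so $C=H$.

Consequently $\rho(H)$ is the span of the operators $n\mapsto(f\otimes\mathrm{id})\Phi_M(m\otimes n)$. This recovers the algebra. The coproduct is recovered from $(\rho\otimes\rho)\Delta(h)=\Phi_M(\rho(h)\otimes\mathrm{id})\Phi_M^{-1}$. ∎

**Proof of Theorem 1.** The implications (c)⇒(b)⇒(a) are clear. Assume (a). By Lemma 5, $\Phi_M$ is isomorphic to the operator of the Hopf module $H(A,B)\otimes kX$ over $H(A,B)$, with $A$ finite. Lemma 7 gives (c).

Now take a set-theoretic basis of a multiplier Hopf algebra $H$, possibly unital. By Theorem 2 we can index it by $\Gamma\times X$ so that its solution is $s_{A,B}\times1_X$. By (11), in every square
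$$\varepsilon(e_v)e_u=\varepsilon(e_y)e_x,\qquad e_ue_v=\varepsilon(e_x)e_y.$$
The first equation shows that $\varepsilon(e_{(h,\zeta)})=0$ unless $h_A=1$. For $g,h\in B$ it gives $\varepsilon(e_{(h,\zeta)})=\varepsilon(e_{(gh,\zeta)})$. So $\varepsilon(e_{(g,\xi)})=\lambda_\xi[g\in B]$ for some scalars $\lambda_\xi$. The second equation becomes
$$e_{(g,\xi)}\,e_{(h,\zeta)}=\lambda_\xi\,[gh_A^{-1}\in B]\,e_{(gh_B,\zeta)}.$$
Nondegeneracy gives $\lambda_\xi\neq0$. The element $\lambda_\xi^{-1}e_{(g,\xi)}-\lambda_{\xi'}^{-1}e_{(g,\xi')}$ annihilates $H$ from the left, so it is zero. Hence $X$ is a single point.

Dividing the whole basis by $\lambda_\xi$ leaves the matrix of $\Phi$ unchanged and turns the product into (6). The resulting algebra isomorphism $H\cong H(A,B)$ respects $\Phi$. It therefore respects $\Delta$, since $\Delta(h)(h'\otimes h'')=\Phi(h\otimes h'')(h'\otimes1)$.

Finally, $e_ae_h=[h_A=a]e_h$ for $a\in A$, so each element of $H$ is annihilated by all but finitely many $e_a$. If $H$ has a unit, then $A$ is finite. ∎

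## 5. Proof of Theorem 3

The "if" parts of (i) and (ii) follow from Section 1.

**(i)** By Lemma 5, the underlying solution is $s_{A,B}\times1_X$ with $A$ finite. Fix $\xi\in X$, and let $p$ be the coordinate projection onto the span of the $e_{(g,\xi)}$. Both $p\otimes\mathrm{id}$ and $\mathrm{id}\otimes p$ commute with $\Phi$. By (11) and $\Delta(h)=\Phi(h\otimes1)$, we get
$$p(h)=h\,p(1),\qquad\Delta(p(1))=p(1)\otimes1.$$
Applying $\varepsilon\otimes\mathrm{id}$ shows that $p(1)$ is a scalar. So $p$ is a scalar operator, and $X$ is a point.

For $(x,y)=s_{A,B}(g,h)$, equation (11) gives $\varepsilon(e_h)e_g=\omega(g,h)\varepsilon(e_y)e_x$. Hence $\varepsilon(e_h)=0$ for $h\notin B$, and $\varepsilon(e_h)=\omega(g,h)\varepsilon(e_{gh})$ for $g,h\in B$. Since $\varepsilon\ne0$, the values $\varepsilon(e_b)$ for $b\in B$ are nonzero and lie in one coset of $P$.

Divide the whole basis by $\varepsilon(e_1)$, and rescale by elements of $P$ so that $\varepsilon(e_g)=[g\in B]$. The basis remains $P$-monomial. With its new coefficients $\omega$,
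$$e_ge_h=\omega(g,h)\,[gh_A^{-1}\in B]\,e_{gh_B}.$$
In particular $e_a^2\in Pe_a$ for $a\in A$, and applying $\varepsilon$ shows $e_1^2=e_1$. Rescale the other $e_a$ by elements of $P$ to make them idempotent. Then $e_ae_h=[h_A=a]e_h$, because a nonzero eigenvalue of an idempotent operator is $1$. So $1=\sum_ae_a$.

The product now has the form (4), and $\Delta(e_g)=\sum_a\Phi(e_g\otimes e_a)$ has the form (5), with $\sigma$ and $\tau$ valued in $P$. The bialgebra axioms involving the unit and counit give the normalization of $\sigma$ and $\tau$. The remaining axioms give (1)–(3).

**(ii)** For a positive basis, both $\Phi$ and $\Phi^{-1}$ have nonnegative matrices in the tensor basis $(t_i)$ of $H\otimes H$. Write $\Phi t_i=\sum_{j\in J}c_jt_j$ with all $c_j>0$. Then $t_i=\sum_{j\in J}c_j\Phi^{-1}t_j$. No cancellation is possible, so each $\Phi^{-1}t_j$ with $j\in J$ is a multiple of $t_i$. Injectivity gives $|J|=1$.

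Thus the basis is $P$-monomial, and (i) applies. The common scalar $\varepsilon(e_1)$ used there belongs to $P$.

**(iii)** The answer is the one suggested by the Kac exact sequence (see [Ma]). We prove it directly. The group $P$ is torsion-free and divisible, so it is a $\mathbb Q$-vector space, and we can take geometric means over $A$.

A rescaling $e(a,b)\mapsto f(a;b)e(a,b)$ preserves the formulas for the unit and counit exactly when $f(a;1)=f(1;b)=1$. It multiplies $\sigma(a;b,c)$ and $\tau(a,a';b)$ respectively by
$$\frac{f(a;b)\,f(a\triangleleft b;c)}{f(a;bc)}\qquad\text{and}\qquad\frac{f(aa';b)}{f(a;a'\triangleright b)\,f(a';b)}.\tag{13}$$
Let $f(a';b)$ be the mean over $a$ of $\tau(a,a';b)$. The mean of (2) over $a$ reads
$$f(a'';b)\,f(a';a''\triangleright b)=f(a'a'';b)\,\tau(a',a'';b).$$
So this rescaling makes $\tau=1$.

Now (3) reads $\sigma(aa';b,c)=\sigma(a;a'\triangleright(b,c))\,\sigma(a';b,c)$. Let $\nu(b,c)$ be the mean over $a$ of $\sigma(a;b,c)$. The mean of this identity gives $\sigma=\sigma_\nu$, and the mean of (1) shows that $\nu$ is a normalized 2-cocycle.

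Conversely, let $\nu$ be any normalized 2-cocycle. Then $(\sigma_\nu,1)$ satisfies (3), because $\triangleright$ is an action on $B^2$. It satisfies (1) by the cocycle identity for $\nu$ at $(b,c,d)$ and at $(a\triangleright b,\ (a\triangleleft b)\triangleright c,\ (a\triangleleft bc)\triangleright d)$.

Taking means in (13) shows that the rescalings preserving $\tau=1$ are exactly $f(a;b)=\phi(b)/\phi(a\triangleright b)$, where $\phi:B\to P$ and $\phi(1)=1$. Such a rescaling multiplies $\sigma$ by $\sigma_{d\phi}$, where $d\phi(b,c)=\phi(b)\phi(c)/\phi(bc)$. Also, $\sigma_\nu=1$ exactly when $\nu$ is $A$-invariant. So the rescaling classes form the quotient of $H^2(B,P)$ by the classes of $A$-invariant cocycles. Normalization is harmless here, since one can divide a cocycle by the constant $\nu(1,1)$.

It remains to identify these classes. Since $A$ is finite, the modules $\mathbb Q[(\Gamma/A)^{n+1}]$, with the usual differential, form a projective resolution of $\mathbb Q$ over $\mathbb Q\Gamma$. Its restriction to $B$ is the standard resolution, because $B$ acts simply transitively on $\Gamma/A$. A $B$-invariant cochain $N$ corresponds to $\nu(b,c)=N(A,bA,bcA)$, and $N$ is $\Gamma$-invariant exactly when $\nu$ is $A$-invariant. Hence the classes of $A$-invariant cocycles form precisely the image of restriction. ∎

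## 6. Sharpness

The three objects below are known. We use them to show that the restrictions in our theorems are necessary.

### 6.1. A solution that comes from no multiplier Hopf algebra

In [CJ, §1.3] it is expected that every solution comes from a multiplier Hopf algebra. Consider the classical solution on $S=(0,1)$ (see [KS]) given by
$$s^{-1}(x,y)=\Big(xy,\ \frac{(1-x)y}{1-xy}\Big),\qquad s(u,v)=\Big(\frac{u}{u+v-uv},\ u+v-uv\Big).$$
Here $(S,\cdot)$ is $(0,1)$ under ordinary multiplication, which has no idempotent. So condition (c) of Theorem 2 fails over every field.

### 6.2. The converse of the conjecture is false

Let $B=\mathbb Z^2$, let $A=\{1,t\}$ act on $B$ by exchanging coordinates, and let $\Gamma=B\rtimes A$. For positive $q\ne1$ in $k_0$, put $\nu((m,n),(m',n'))=q^{mn'}$. Then $H=H(A,B;\sigma_\nu,1)$ has a positive basis. It is a positive-parameter form of the quantum double torus of Hajac and Masuda [HM].

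**Claim.** *$H$ has no set-theoretic basis.*

As an algebra, $H=k[\mathbb Z^2]\times T$, where $T$ is the quantum torus with relation $UV=q^2VU$. Both factors are domains, so $H$ has exactly four idempotents. If $H$ had a set-theoretic basis, Theorem 1 would give $H\cong H(A',B')$ with $|A'|\le2$.

If $|A'|=1$, then $H$ is cocommutative. This contradicts
$$\Delta e(1,b)=e(1,b)\otimes e(1,b)+e(t,t\triangleright b)\otimes e(t,b).$$
If $|A'|=2$, then $\triangleleft$ is trivial, and $H\cong k[B']\times k[B']$ as an algebra. Comparing the two nontrivial idempotents gives $k[\mathbb Z^2]\cong T$. But $T$ is not commutative. ∎

### 6.3. The ground field matters in finite dimension

**Proposition 8.** *Let $k=k_0$ be an ordered field. Every finite-dimensional Hopf algebra over $k$ with a positive basis is some $H(A,B)$ if and only if every positive element of $k$ has an $n$-th root in $k$ for every $n\ge 1$.*

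*Proof.* Sufficiency follows from Theorem 3, since $H^2(B,P)=0$ for finite $B$ and uniquely divisible $P$.

If the condition fails, there are a prime $p$ and an element $q>0$ that is not a $p$-th power. Take $A=B=\mathbb Z/p$, represented by $0,\dots,p-1$, and $\Gamma=A\times B$. With $\gamma(i,j)=\lfloor(i+j)/p\rfloor$, put
$$\sigma(a;b,c)=q^{a\gamma(b,c)},\qquad\tau(a,a';b)=q^{-b\gamma(a,a')}.$$
Conditions (1) and (2) hold because $\gamma$ is an additive 2-cocycle. Both sides of (3) equal $q^{-p\gamma(a,a')\gamma(b,c)}$. We obtain a Hopf algebra with a positive basis; it is the coordinate ring of the group scheme $T[p]$ of [KM, §8.7]. As an algebra it is
$$\prod_{a=0}^{p-1}k[z]/(z^p-q^a).$$
The factor with $a=1$ is a field of degree $p$ over $k$, and it embeds in the real closure of $k$.

On the other hand, any $H(A',B')$ of dimension $p^2$ comes from an abelian group. As an algebra it is therefore a product of copies of $k[B']$, and so a product of cyclotomic extensions of $k$. A cyclotomic extension that can be ordered equals $k$. So the two algebras are not isomorphic. ∎

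For $k=\mathbb Q$ and $p=q=2$, this gives a four-dimensional Hopf algebra with a positive basis and underlying algebra $\mathbb Q\times\mathbb Q\times\mathbb Q(\sqrt2)$. By Theorem 1 it has no set-theoretic basis. Thus the implication "positive basis ⇒ bicrossed product", stated for all fields of characteristic 0 in [CJ, Corollary 5.5], fails in that generality. Theorem 3(ii) is the corrected statement.
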